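# Lasserre Rounding and Higher Eigenvalues: A One-Pass Proof of the Guruswami–Sinop Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Guruswami and Sinop showed that $O(r/\varepsilon^2)$ rounds of the Lasserre hierarchy approximate quadratic integer programs with positive semidefinite objectives within a factor $(1+\varepsilon)/\min\{1,\lambda_{r+1}\}$. Their proof applies a theorem on column-based low-rank approximation in about $1/\varepsilon$ successive stages.

We give a short, self-contained proof that needs neither that theorem nor the stages. The seed vertices are chosen in one pass over the SDP vectors, with a sign test and a rank-one update for each vector. The analysis of this pass consists of one loop invariant and two trace estimates. It yields $6r/\varepsilon$ seeds in cubic time.

We also correct the normalization for a class of objectives on which the original rounding statement fails. This class does not occur in the graph applications.

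## 1 Introduction

No polynomial-time constant-factor approximation is known for Minimum Bisection, Small Set Expansion or Uniform Sparsest Cut. Guruswami and Sinop [GS11] showed that these problems become tractable when the normalized Laplacian has few small eigenvalues. Their algorithm solves a Lasserre relaxation, samples labels for a small *seed set* of vertices, and labels the other vertices independently from their conditional marginals. The same method handles positive semidefinite (PSD) quadratic objectives under linear constraints.

The difficulty is to find good seeds. The proof in [GS11] has three layers:

1. It imports the column selection theorem of [GS12a], which rests on volume sampling, estimates for elementary symmetric polynomials, and a separate derandomization.
2. It relates singular values to the objective by a trace rearrangement inequality, obtaining a ratio of about $1+1/\lambda_{r+1}$.
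3. It repeats the selection on residual vectors to reach $(1+\varepsilon)/\min\{1,\lambda_{r+1}\}$.

We replace all three layers by the elementary argument of Sections 3.3 and 3.4.

### 1.1 Summary of results

Write $\lambda=\min\{1,\lambda_{r+1}\}$, where $\lambda_{r+1}$ is the $(r+1)$-st smallest eigenvalue of the normalized objective matrix. There are $n$ vertices and $k$ labels.

- **Rounding (Theorem 1).** With at most $6r/\varepsilon$ seeds, the expected cost is at most $(1+\varepsilon)/\lambda$ times the SDP value. The seeds are found deterministically in cubic time. This is the main technical theorem of [GS11] (Theorem 31 there), which has $O(r/\varepsilon^2)$ seeds and time $O(n^5)$.
- **Quadratic integer programs (Theorem 5).** The same ratio is achieved in time $(nk)^{O(r/\varepsilon)}$, with linear constraints met up to the fluctuation of an independent sum. This corresponds to Theorem 14 of [GS11].
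- **Graph partitioning (Corollary 6).** The guarantees for bisection, small set expansion and the four ratio objectives of [GS11] follow.

The order $r/\varepsilon$ is optimal for this rounding (Appendix B). We do not revisit the separate theorems of [GS11] on Unique Games and independent sets.

**Remark 1** (A correction). In [GS11] the objective matrix $L$ is always normalized by its diagonal. We prove the trace inequality of their Theorem 31 in that normalization for every PSD matrix $L$. We prove the resulting cost bound whenever the entries of $L$ joining two labels of the *same* vertex are nonnegative. In every graph application in [GS11], these entries are zero.

If such entries are negative, the cost bound as printed can be false (Appendix B). For these matrices we prove both Theorem 1 and Theorem 5 with the block diagonal as the normalization. Keeping the diagonal costs this rounding a factor of at most 2, which is tight. □

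### 1.2 Our Techniques

One matrix inequality shows that rounding costs at most $1/\lambda$ times the SDP value, plus an error supported on the $r$ lowest eigenvectors. So the seeds need not reconstruct all the SDP vectors, but only $r$ linear combinations of them. This is why one stage suffices.

Let $Y$ be the matrix of suitably scaled SDP vectors, and let $Q$ project orthogonally to the selected columns. The error is a linear function of $Q$. The number of selected columns is $\operatorname{Tr}(I-Q)$, so a single linear functional controls both.

The matrix $(I+YY^\top)^{-1}$ is a fractional substitute for $Q$ on which both quantities are easy to bound. We round it to a true projection one column at a time. Keeping a column and discarding it move the current matrix in opposite directions along one line. One of the two moves therefore does not increase the functional.

### 1.3 Related work on seed and column selection

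The propagation rounding, its expression through projections, and the passage from seeds to columns are due to [GS11]. The later version [GS13] keeps the three layers above and the bound $O(r/\varepsilon^2)$. Barak, Raghavendra and Steurer [BRS11] independently analyzed conditioning through global correlation, mainly for additive guarantees. In [GS12b], Guruswami and Sinop report time $n^{O(1/\varepsilon^2)}2^{O(r/\varepsilon)}$ by solving only part of the SDP. We do not address faster solvers.

The work closest to our selection step concerns determinantal point processes. Dereziński, Khanna and Mahoney [DKM20, Lemma 5] show that $\mathbb E[Q]=(I+YY^\top)^{-1}$ when a column set $J$ is drawn with probability proportional to $\det(Y_J^\top Y_J)$, and they apply this to column selection. The existence assertion of our Lemma 3 follows from their identity.

Our two rank-one updates correspond to those in the sequential samplers of Launay, Galerne and Desolneux [LGD20] and Poulson [Pou20]. Algorithm 2 can be read as such a sampler derandomized by conditional expectations, as Deshpande and Rademacher [DR10] did for volume sampling. Bounds of the type in Lemma 4 are also known through spectral sparsification, in column selection [BDM14] and active regression [CP19].

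Our contribution is the one-stage reduction to a single linear functional, together with a direct proof that the sign test controls it. None of the results just cited is used in the proof.

### 1.4 Organization

Section 2 fixes notation. Section 3 contains the entire proof of the rounding theorem. Sections 4 and 5 derive the approximation algorithms. Appendix A treats the accuracy of the SDP solver, and Appendix B gives two examples.

## 2 Lasserre hierarchy of semidefinite programs

Let $|V|=n$ and $N=nk$. A labeling $V\to[k]$ is identified with its indicator vector $\widetilde x\in\{0,1\}^{V\times[k]}$.

**Definition** (Lasserre solution). A *level-$s$ solution* consists of vectors $x_S(f)$, for $S\subseteq V$ with $|S|\le s+1$ and $f\in[k]^S$, such that:

1. $\|x_\emptyset\|=1$.
2. $\langle x_S(f),x_T(g)\rangle$ is zero if $f$ and $g$ conflict, and otherwise depends only on the combined labeling of $S\cup T$.
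3. For $T\subseteq S$, the vector $x_T(g)$ is the sum of $x_S(f)$ over all $f$ extending $g$.

Let $X$ be the matrix whose $N$ columns are the singleton vectors $x_u(i)$. The value of the solution for an objective $L\succeq0$ is
$$\eta=\operatorname{Tr}(XLX^\top).$$

A forbidden label is imposed by $x_u(i)=0$. A linear constraint $\langle b,\widetilde x\rangle\ge c$ is imposed by
$$\sum_{u,i}b(u,i)\,\langle x_S(f),x_u(i)\rangle\ \ge\ c\,\|x_S(f)\|^2\qquad(|S|\le s,\ f\in[k]^S).\tag{1}$$

**Definition** (Projections). Let $\Pi_S$ be the orthogonal projection onto the span of $\{x_S(f)\}_f$, and put $\Pi_S^\perp=I-\Pi_S$. By property 3, this span contains $x_\emptyset$ and every $x_u(i)$ with $u\in S$.

**Definition** (Normalized eigenvalues). Let $\operatorname{blk}(L)$ keep the entries $L_{(u,i),(u,j)}$ and set all others to zero. For $D\in\{\operatorname{diag}(L),\operatorname{blk}(L)\}$, regard $\mathcal L=D^{-1/2}LD^{-1/2}$ as an operator on the range of $D$. Let $\lambda_j[L;D]$ be its $j$-th smallest eigenvalue, or $\infty$ if $j>\operatorname{rank}D$.

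We have $L=D^{1/2}\mathcal LD^{1/2}$ even for singular $D$. Indeed, if $Dw=0$, then the restriction $w'$ of $w$ to any diagonal block of $D$ satisfies $w'^\top Lw'=0$, so $Lw=0$.

Call $D$ *admissible* if either

- $D=\operatorname{blk}(L)$, or
- $D=\operatorname{diag}(L)$ and all entries of $\operatorname{blk}(L)$ are nonnegative.

Throughout, we use that $\operatorname{Tr}(AB)\ge0$ for $A,B\succeq0$.

## 3 The Rounding Algorithm and Its Analysis

### 3.1 Main theorem on rounding

> **Algorithm 1** (Propagation from a seed set $S$ [GS11]).
>
> 1. Draw $f\in[k]^S$ with probability $p_f=\|x_S(f)\|^2$.
> 2. Independently for each $u\in V$, assign label $i$ with probability $m_f(u,i)=\langle x_S(f),x_u(i)\rangle/p_f$.

These are probability distributions. The vectors $x_S(f)$ are orthogonal and sum to $x_\emptyset$, so $\sum_fp_f=1$. Each $\langle x_S(f),x_u(i)\rangle$ is zero or a squared norm, and their sum over $i$ is $\langle x_S(f),x_\emptyset\rangle=p_f$.

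The output $\widetilde x$ gives each vertex exactly one label. It never uses a label with $x_u(i)=0$, and always uses a label with $x_u(i)=x_\emptyset$.

**Theorem 1** (Main theorem). *Let $r\ge1$ be an integer, let $0<\varepsilon\le1$, and let $x$ be a Lasserre solution of level at least $6r/\varepsilon$. Let $L\succeq0$ and $D\in\{\operatorname{diag}(L),\operatorname{blk}(L)\}$, and suppose $\lambda=\min\{1,\lambda_{r+1}[L;D]\}>0$. Then there is a set $S\subseteq V$ with $|S|\le6r/\varepsilon$ and*
$$\operatorname{Tr}(\Pi_SXLX^\top)+\operatorname{Tr}(\Pi_S^\perp XDX^\top)\ \le\ \frac{1+\varepsilon}{\lambda}\,\eta.\tag{2}$$
*If $D$ is admissible, Algorithm 1 with these seeds satisfies*
$$\mathbb E[\widetilde x^\top L\widetilde x]\ \le\ \frac{1+\varepsilon}{\lambda}\,\eta.$$
*After diagonalizing $D$ and $\mathcal L$, one can compute $S$ deterministically from $X^\top X$ in $O(N^3)$ real arithmetic operations.*

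### 3.2 A simple lemma about rounding

**Lemma 2.** *For admissible $D$ and any seed set $S$, the expectation $\mathbb E[\widetilde x^\top L\widetilde x]$ is at most the left side of (2).*

*Proof.* Since $\Pi_S=\sum_{f:\,p_f>0}x_S(f)x_S(f)^\top/p_f$, we have
$$X^\top\Pi_SX=\sum_fp_f\,m_fm_f^\top.$$
By independence, this matrix agrees with $\mathbb E[\widetilde x\widetilde x^\top]$ on entries belonging to two different vertices. On the block of a single vertex $u$, both $\mathbb E[\widetilde x\widetilde x^\top]$ and $X^\top X$ are diagonal with entries $\|x_u(i)\|^2$. Hence
$$\mathbb E[\widetilde x\widetilde x^\top]=X^\top\Pi_SX+K,\qquad K=\operatorname{blk}(X^\top\Pi_S^\perp X).$$

Taking the trace against $L$ proves the lemma, with equality, for $D=\operatorname{blk}(L)$. Within a block, the off-diagonal entries of $K$ are $-\sum_fp_f\,m_f(u,i)m_f(u,j)\le0$. So if $\operatorname{blk}(L)$ is entrywise nonnegative, then $\operatorname{Tr}(KL)\le\operatorname{Tr}(K\operatorname{diag}(L))$, which is the other case. □

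### 3.3 Choosing a good seed set

Let $Y$ have columns $y_1,\dots,y_N\in\mathbb R^d$. For $J\subseteq[N]$, let $Q_J$ be the orthogonal projection onto $\{y_j:j\in J\}^\perp$.

> **Algorithm 2** (One-pass selection).
>
> **Input:** $Y$ and a symmetric $d\times d$ matrix $C$.
>
> Start with $J=\emptyset$ and $R=R_0:=(I+YY^\top)^{-1}$. For $j=1,\dots,N$:
>
> 1. Put $z=Ry_j$ and $p=\langle y_j,z\rangle$.
> 2. If $z^\top Cz>0$, *keep* the column: add $j$ to $J$ and set $R\leftarrow R-zz^\top/p$.
> 3. Otherwise *discard* it: set $R\leftarrow R+zz^\top/(1-p)$.
>
> **Output:** $J$.

**Lemma 3.** *Algorithm 2 is well defined, the kept columns are linearly independent, and $\operatorname{Tr}(CQ_J)\le\operatorname{Tr}(CR_0)$.*

*Proof.* At any time, let $H=\{y_j:j\in J\}^\perp$ and $M=I+\sum_{j\text{ not yet visited}}y_jy_j^\top$. We maintain the invariant
$$R\text{ is symmetric},\qquad\operatorname{range}R\subseteq H,\qquad RMh=h\ \text{ for all }h\in H.$$
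It holds at the start. At the end $M=I$, so it says that $R=Q_J$.

Consider the step for $y=y_j$, which replaces $M$ by $M'=M-yy^\top\succeq I$. For $h\in H$,
$$RM'h=h-\langle y,h\rangle z,\qquad z^\top M'h=(1-p)\langle y,h\rangle.\tag{3}$$
The first identity comes from the invariant, and the second is its inner product with $y$.

Taking $h=z\in H$ gives $p(1-p)\ge\|z\|^2$. So either $0<p<1$, or $z=0$, $p=0$ and the column is discarded. In particular, we never divide by zero.

The updated matrix has the form $R'=R+\alpha zz^\top$. It is symmetric with range in $H$, and (3) gives
$$R'M'h=h+\bigl(\alpha(1-p)-1\bigr)\langle y,h\rangle z\qquad(h\in H).$$

- If we discard, then $\alpha=1/(1-p)$, and the last term vanishes on all of $H$.
- If we keep, then $\alpha=-1/p$, and the last term vanishes on the new space $H\cap y^\perp$. Also $R'y=0$, so the range of $R'$ lies in that space. Since $Ry\ne0$ while $R$ vanishes on $H^\perp$, the vector $y$ is outside the span of the earlier kept columns.

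The invariant is therefore preserved. Finally, the step changes $\operatorname{Tr}(CR)$ by $\alpha\,z^\top Cz$, which is at most zero in both cases. □

**Lemma 4.** *Let $P$ be an orthogonal projection of rank at most $r$ on $\mathbb R^N$, let $\beta\ge\operatorname{Tr}(Y(I-P)Y^\top)$, and let $0<\varepsilon\le1$. One can find $J\subseteq[N]$ with*
$$|J|\le6r/\varepsilon\qquad\text{and}\qquad\operatorname{Tr}(Q_JYPY^\top)\le\varepsilon\beta.$$

*Proof.* If $\beta=0$, then $Y=YP$ has rank at most $r$, and any column basis works. Otherwise rescale $Y$, and $\beta$ with it, so that $\beta=2r/\varepsilon$. Put $F=YPY^\top$.

We have $R_0\preceq I$ and $Y^\top R_0Y=I-(I+Y^\top Y)^{-1}\preceq I$. Therefore
$$\operatorname{Tr}(R_0F)=\operatorname{Tr}(P\,Y^\top R_0Y)\le r,$$
$$\operatorname{Tr}(I-R_0)=\operatorname{Tr}(R_0YY^\top)\le\operatorname{Tr}(R_0F)+\beta\le3r/\varepsilon.$$

Run Algorithm 2 with $C=F-\frac\varepsilon3I$. Since $\operatorname{Tr}(I-Q_J)=|J|$, Lemma 3 gives
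$$\operatorname{Tr}(Q_JF)+\frac\varepsilon3|J|\ \le\ \operatorname{Tr}(R_0F)+\frac\varepsilon3\operatorname{Tr}(I-R_0)\ \le\ 2r=\varepsilon\beta.$$
Both terms on the left are nonnegative, so both bounds follow. □

### 3.4 Proof of the main theorem

Let $Y=XD^{1/2}$. Let $P$ project onto the $r$ lowest eigenvectors of $\mathcal L$, or onto all of them if there are fewer than $r$. On the range of $D$ we have $I\preceq P+\mathcal L/\lambda$, so
$$XDX^\top=YY^\top\ \preceq\ YPY^\top+\frac1\lambda XLX^\top.\tag{4}$$

Taking traces shows that Lemma 4 applies with $\beta=\eta/\lambda$. Let $J\subseteq V\times[k]$ be the resulting set, and let $S$ consist of the vertices appearing in $J$. Then $|S|\le6r/\varepsilon$.

Column $(u,i)$ of $Y$ is a linear combination of $x_u(1),\dots,x_u(k)$. Thus every selected column lies in the range of $\Pi_S$, which means $\Pi_S^\perp\preceq Q_J$. By (4) and $\lambda\le1$, the left side of (2) is at most
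$$\frac1\lambda\operatorname{Tr}(\Pi_SXLX^\top)+\frac1\lambda\operatorname{Tr}(\Pi_S^\perp XLX^\top)+\operatorname{Tr}(Q_JYPY^\top)\ \le\ \frac\eta\lambda+\frac{\varepsilon\eta}\lambda.$$
This proves (2), and Lemma 2 gives the bound on the expected cost.

The selection depends only on inner products between columns, so it can be run in dimension $d\le N$. It then takes a constant number of matrix products, one inversion, and $N$ updates of cost $O(N^2)$. □

**Remark 2** (Diagonal normalization for arbitrary $L$). The matrix $K$ in Lemma 2 has nonpositive off-diagonal entries. Its row sums vanish because $\Pi_S^\perp x_\emptyset=0$. It is therefore a graph Laplacian, and $K\preceq2\operatorname{diag}(K)$. So for every $L\succeq0$, inequality (2) with $D=\operatorname{diag}(L)$ bounds the expected cost by $2(1+\varepsilon)\eta/\lambda$. □

## 4 Algorithm for Quadratic Integer Programming

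Consider minimizing $\widetilde x^\top L\widetilde x$, where $L\succeq0$, over labelings that avoid given forbidden labels and satisfy $\langle b_j,\widetilde x\rangle\ge c_j$ for $j=1,\dots,\ell$. Assume the program is feasible, with optimum $\mathrm{OPT}$.

Let $\Delta_\delta(b,c)\ge0$ be any given tail bound with the following property. Whenever the vertices receive allowed labels independently and $\mathbb E\langle b,\widetilde x\rangle=c$,
$$\Pr\bigl[\langle b,\widetilde x\rangle<c-\Delta_\delta(b,c)\bigr]\le\delta.$$
Hoeffding's inequality permits $\Delta_\delta=\|b\|_2\sqrt{\ln(1/\delta)}$. For nonnegative $b$ and $c$, Chernoff's bound permits $\Delta_\delta=\sqrt{2c\|b\|_\infty\ln(1/\delta)}$.

The same bound holds when the mean exceeds $c$. To see this, move probability to the allowed labels with the smallest coefficients until the mean equals $c$. This can only increase the lower tail. If the mean never reaches $c$, no allowed labeling violates the constraint.

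**Theorem 5.** *Let $0<\varepsilon\le1/2$, let $D$ be admissible, and let $\lambda=\min\{1,\lambda_{r+1}[L;D]\}>0$. Suppose we are given a feasible level-$\lceil60r/\varepsilon\rceil$ solution of value $\eta$. In randomized time $\operatorname{poly}(N,\ell,1/\varepsilon)$ one finds, with probability $1-2^{-n}$, a labeling with no forbidden label such that*
$$\widetilde x^\top L\widetilde x\le\frac{1+\varepsilon}\lambda\,\eta\qquad\text{and}\qquad\langle b_j,\widetilde x\rangle\ge c_j-\Delta_{\varepsilon/(2\ell)}(b_j,c_j)\quad\text{for all }j.$$

*Proof.* Apply Theorem 1 with $\varepsilon/10$ and run Algorithm 1, drawing $f$ one vertex at a time. The cost is nonnegative. By Markov's inequality, it meets the stated bound with probability at least
$$1-\frac{1+\varepsilon/10}{1+\varepsilon}\ge0.6\,\varepsilon.$$

Given $f$, the labels are independent, and (1) says that $\mathbb E[\langle b_j,\widetilde x\rangle\mid f]\ge c_j$. So the probability that some constraint misses its stated bound is at most $\varepsilon/2$.

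Each trial therefore succeeds with probability at least $\varepsilon/10$. Success can be checked, and $O(n/\varepsilon)$ trials suffice. □

An optimal SDP solution has $\eta\le\mathrm{OPT}$. Solving the relaxation thus gives ratio $(1+\varepsilon)/\lambda$ in time $N^{O(r/\varepsilon)}$, up to a polynomial in the input length (see Appendix A). For $\varepsilon>1/2$, use the theorem with $\varepsilon=1/2$.

## 5 Algorithms for Graph Partitioning

Let $G$ be a graph with nonnegative edge weights and positive degrees. Write $\Gamma(U)$ for the weight of the cut $(U,V\setminus U)$, and $\operatorname{Vol}(U)$ for the sum of the degrees in $U$. Let $\lambda=\min\{1,\lambda_{r+1}\}>0$, taken for the normalized Laplacian.

**Corollary 6.** *Let $0<\varepsilon\le1/2$. For each problem below, one can find with high probability a set $U$ of objective value at most $\frac{1+\varepsilon}\lambda\mathrm{OPT}$.*

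1. ***Minimum Bisection:*** *minimize $\Gamma(U)$ subject to $|U|=\mu$. The output has size $\mu\pm O(\sqrt{\mu\log(1/\varepsilon)})$, and the time is $n^{O(r/\varepsilon)}$.*
2. ***Small Set Expansion:*** *minimize $\Gamma(U)$ subject to $\operatorname{Vol}(U)=\mu$. If $d_{\max}\log(1/\varepsilon)=O(\mu)$, the output has volume $\mu\pm O(\sqrt{d_{\max}\mu\log(1/\varepsilon)})$, in time $n^{O(r/\varepsilon)}$. For any degrees, volume $(1\pm\varepsilon)\mu$ is achieved in time $n^{O(r/\varepsilon+\varepsilon^{-2}\log(1/\varepsilon))}$.*
3. ***Ratio objectives:*** *minimize $\Gamma(U)$ divided by the product, or the minimum, of the sizes or of the volumes of the two sides. The time is $n^{O(r/\varepsilon+\varepsilon^{-2}\log(1/\varepsilon))}$.*

*Vertices may be prescribed to lie inside or outside $U$. In parts 1 and 2, size and volume then count only the remaining vertices.*

*Proof.* Take $k=2$ and let $U$ be the set of vertices with label 1. Let $L$ be the Laplacian on the label-1 coordinates and zero elsewhere. Then $\operatorname{blk}(L)=\operatorname{diag}(L)$, and $\mathcal L$ is the normalized Laplacian. Prescribed vertices are expressed by forbidden labels.

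Let $a(U)=\sum_{u\in U}a_u$ denote size or volume, and impose $a(U)=\mu$ as two inequalities. If every unprescribed vertex has $a_u\le a_{\max}$, Bernstein's inequality lets us apply Theorem 5 with
$$\Delta=O\Bigl(\sqrt{a_{\max}\,\mu\log(1/\varepsilon)}+a_{\max}\log(1/\varepsilon)\Bigr).\tag{5}$$
This proves part 1 when $\mu\ge\log(1/\varepsilon)$, and exhaustive search handles smaller $\mu$. It also proves the first claim of part 2.

For the second claim, call $u$ *heavy* if $a_u>\gamma\varepsilon^2\mu/\log(1/\varepsilon)$, where $\gamma$ is a small constant. An optimal set contains $O(\varepsilon^{-2}\log(1/\varepsilon))$ heavy vertices. Enumerate the possibilities and prescribe all heavy vertices accordingly. Now (5) is at most $\varepsilon\mu$. Return the cheapest set found that has the required volume.

For part 3, let $U^*$ be the lighter side of an optimal cut, trying both orientations of any prescribed vertices. Guess $\mu$ with $\mu\le a(U^*)\le(1+\varepsilon)\mu$. There are $O(n\varepsilon^{-1}\log n)$ candidates, since $a(U^*)$ is within a factor $n$ of some $a_u$.

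Run the preceding procedure with these two inequalities. It gives a set with $\Gamma(U)\le\frac{1+\varepsilon}\lambda\Gamma(U^*)$ and $|a(U)-a(U^*)|\le2\varepsilon\,a(U^*)$. Each side's weight changes by a factor $1\pm2\varepsilon$, so rescaling $\varepsilon$ finishes the proof. □

## A Approximately Solving the SDP

Theorems 1 and 5 take the SDP solution as input. When it has to be computed, the ellipsoid method [GLS88] gives a level-$s$ solution in time $N^{O(s)}$ times a polynomial in the input length and $\log(1/\delta)$. This solution:

- satisfies properties 1–3 and the forbidden-label constraints exactly;
- has value at most $\mathrm{OPT}+\delta$;
- violates each inequality (1) by at most $\delta$.

The required relative interior point is obtained by mixing an optimal labeling with a small amount of the uniform distribution on allowed labelings.

The seed labelings with $p_f<\sqrt\delta$ have total probability at most $k^s\sqrt\delta$, which we make smaller than $\varepsilon/20$. For every other $f$, the conditional mean of $\langle b_j,\widetilde x\rangle$ is at least $c_j-\sqrt\delta$. The proof of Theorem 5 then applies with $c_j-\sqrt\delta$ in place of $c_j$, and $\delta$ may be exponentially small.

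As in [GS11], assume $\mathrm{OPT}\ge1/W$ for a known $W$. Taking $\delta\le\varepsilon/W$ and rescaling $\varepsilon$ absorbs the error in the objective.

## B Two Examples

Any distribution on labelings gives a Lasserre solution of every level: take $x_S(f)$ to be the indicator, in $L^2$, of the event that $S$ is labeled by $f$. Both examples are of this kind.

**The correction in Remark 1 is necessary.** Let $k=2$, let $n$ be even, and fix a perfect matching $\mathcal M$ on $V$. For $w\in\mathbb R^{V\times[2]}$, put $\sigma_u=w(u,1)-w(u,2)$ and $\tau_u=w(u,1)+w(u,2)$. Let $\bar\tau$ be the average of the $\tau_u$. For $t>0$, define $L\succeq0$ by
$$w^\top Lw=\sum_u\sigma_u^2+\sum_u(\tau_u-\bar\tau)^2+t\sum_{\{u,v\}\in\mathcal M}(\sigma_u-\sigma_v)^2.$$
Every diagonal entry is $2+t-1/n$. On the hyperplane $\bar\tau=0$ the form is at least $2\|w\|^2$, so $\lambda_2[L;\operatorname{diag}(L)]\ge2/(2+t)$.

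Give each matched pair a common uniform label, independently across pairs. Then $\eta=n$. Algorithm 1 labels the two ends of any seedless pair independently, so its expected cost is at least $(1+t)n-2t|S|$.

For $t=1$, $r=1$ and $\varepsilon=1/10$, Theorem 31(4) of [GS11] would give cost at most $\frac{11}9\cdot\frac32n=\frac{11}6n$ with $O(1)$ seeds. The actual cost is $2n-O(1)$. The discrepancy arises in their Claim 29, which applies the formula for two distinct vertices to two labels of one vertex. Taking $t$ large shows that the factor 2 in Remark 2 is tight.

**The number of seeds has the right order.** Let $G$ consist of $r$ disjoint cliques of size $m$, so that $\lambda=1$. Independently in each clique, draw $\theta$ uniformly from $[0,1]$ and put each vertex in $U$ independently with probability $\theta$. Each edge is cut with probability $1/3$.

Suppose clique $j$ contains $s_j$ seeds. The expected conditional variance of $\theta$ given their labels is $1/(6(s_j+2))$. Algorithm 1 therefore cuts an edge between two non-seeds of that clique with probability $\frac13\bigl(1+\frac1{s_j+2}\bigr)$.

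As $m\to\infty$, convexity shows that the ratio of expected cost to $\eta$ is at least $1+r/(|S|+2r)$. So ratio $1+\varepsilon$ requires $|S|\ge r/\varepsilon-2r$. This is a limit on the rounding theorem, not an integrality gap.
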